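\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gT}{\mathfrak{T}}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}

\begin{document}

\title{Constructive Matrix Theory\\ through Univalent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krajewski, Rivasseau and Sazonov that the
\emph{loop vertex expansion} of the complex matrix model with interaction $\Tr(MM^\dagger)^p$
converges in a domain \emph{independent of the size of the matrix}. The change of variables behind
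the expansion is injective. Koebe's one-quarter theorem turns this fact into a bound on the gradient
of the effective action, and that bound controls all the trees.
\end{abstract}

\section{Introduction}

The loop vertex expansion (LVE) of Rivasseau \cite{R07} uses the forest formula of \cite{BK,AR} to write
the free energy of a matrix model as a convergent sum over trees. For a quartic interaction it yields
analyticity in a cardioid which does not depend on the size $N$ of the matrix \cite{GK}.
Higher order interactions became accessible with the loop vertex representation (LVR) \cite{R17},
in which a change of variables makes the action Gaussian and leaves the interaction in a Jacobian.

Krajewski, Rivasseau and Sazonov applied the LVR to the interaction $\lambda\Tr(MM^\dagger)^p$.
They proved \cite[Theorem III.1]{KRS} that for each $\epsilon>0$ there is an $\eta>0$, independent of $N$,
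such that in the pacman domain
\begin{equation}\label{pacman}
P(\epsilon,\eta):=\{0<|\lambda|<\eta,\ |\arg\lambda|<\pi-\epsilon\}
\end{equation}
the LVE converges absolutely to an analytic function, with a bound uniform in $N$.

The simplest earlier argument known to us is in their sequel \cite{KRS2}, which is written for Hermitian
matrices and also applies to complex ones. It starts from decay estimates on the Fuss-Catalan function and
its derivative. It expands the derivatives of each vertex into corner operators, and balances the growth
of these operators against fractional powers of resolvents. The one-vertex tree requires a separate
integration by parts, with five terms to estimate. Later work on cumulants \cite{R23} relies on the
techniques of these two papers.

In this paper we prove the full theorem of \cite{KRS}, for the same tree amplitudes, without any of
these steps. The argument consists of three observations.

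\begin{itemize}
\item The effective action is a sum over pairs of eigenvalues of $\log\frac{a(u)-a(v)}{u-v}$, where $a$
inverts $x\mapsto x+\lambda x^p$. An inverse function is \emph{injective}, so Koebe's theorem bounds the
derivative of this kernel. We only need to know where $a$ is analytic.

\item The gradient of the action is therefore bounded \emph{in operator norm} on a complex neighborhood
of the integration domain. Cauchy's inequalities take care of all higher derivatives.

\item The integrand of a tree is a \emph{composition} of such derivatives, so its bound is the product
of their norms.
\end{itemize}

The result, Theorem \ref{main}, holds in an explicit domain of cardioid type, which contains a pacman
domain for every $\epsilon$.

The representation and the expansion are those of \cite{R17,KRS}. Bounding a tree from its leaves inwards
is already done in \cite{KRS2}, and our nested derivatives are the elementary differentials of Cayley and
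Butcher \cite{Bu}. The kernel above is the Grunsky kernel of univalent function theory \cite{Du}, which
arises from changes of variables in log-gases in, for instance, \cite{Sh,CJ}. Lemma \ref{strip} is an easy
relative of a theorem of Crouzeix and Delyon \cite{CD}, and we prove it by Kato's smoothness
argument \cite{Ka}. What we believe to be new is the use of univalence to bound the LVE, together with the
reduction of the expansion to a single gradient estimate.

Section II recalls the LVR and bounds its kernel. Section III defines the expansion, states the theorem and
bounds the derivatives of the action. Section IV bounds the amplitudes and sums them. Appendix \ref{appA}
checks that the sum is the non-perturbative free energy, and Appendix \ref{appB} treats rectangular matrices.

\section{Effective action}

Fix an integer $p\ge2$. Let $d\mu$ be the Gaussian probability measure on complex $N\times N$ matrices $M$
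with density proportional to $e^{-N\Tr X}$, where $X:=MM^\dagger$. For $\lambda>0$ the partition function,
normalized by its Gaussian value, and the free energy are
\begin{equation}\label{ZF}
Z(\lambda,N):=\int d\mu\;e^{-N\lambda\Tr X^p},\qquad F(\lambda,N):=\frac1{N^2}\log Z(\lambda,N).
\end{equation}

The Fuss-Catalan function $T_p(\xi)$ is the solution of $\xi T^p-T+1=0$ analytic near $0$, with $T_p(0)=1$.
Put $c_p:=(p-1)^{p-1}/p^p$. For $\xi\ne0,c_p$ this equation has $p$ simple roots. Hence $T_p$ continues
along rays from the origin to an analytic function on $\C\setminus[c_p,\infty)$. The function
$a(u):=u\,T_p(-\lambda u^{p-1})$ satisfies
\begin{equation}\label{aeq}
a(u)+\lambda\,a(u)^p=u,\qquad a(0)=0,\qquad a'(0)=1.
\end{equation}
From now on $\lambda\ne0$ and $|\arg\lambda|<\pi$. We define
\begin{equation}\label{Rdef}
R=R(\lambda):=\frac12\Big(\frac{c_p}{|\lambda|}\Big)^{\frac1{2p-2}}\sin\frac{\pi-|\arg\lambda|}{2p-2},
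\qquad \Omega:=\{z^2:\ |\im z|<2R\}.
\end{equation}
The set $\Omega$ is the inside of a parabola. It is open, star-shaped about $0$, and contains $[0,\infty)$.

\begin{lemma}\label{univ}
The function $a$ is analytic and injective on $\Omega$.
\end{lemma}
\begin{proof}
Suppose that $-\lambda z^{2p-2}\in[c_p,\infty)$. Replacing $z$ by $-z$ if necessary, we may assume
$|\arg z|\le\pi/2$. Then $|z|^{2p-2}\ge c_p/|\lambda|$ and $(2p-2)|\arg z|\ge\pi-|\arg\lambda|$, so that
$|\im z|\ge2R$. This proves analyticity. Injectivity holds because \eqref{aeq} recovers $u$ from $a(u)$.
\end{proof}

The divided difference $q(u,v):=\frac{a(u)-a(v)}{u-v}$, with $q(u,u)=a'(u)$, is analytic on $\Omega^2$.
Subtracting \eqref{aeq} at $u$ and at $v$ gives
\begin{equation}\label{qeq}
q(u,v)\Big[1+\lambda\sum_{k=0}^{p-1}a(u)^k\,a(v)^{p-1-k}\Big]=1 .
\end{equation}
So $q$ has no zero on the star-shaped set $\Omega^2$, and we can define
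\begin{equation}\label{sdef}
s(u,v):=\log q(u,v)=\int_0^1\frac{\partial_t\,[q(tu,tv)]}{q(tu,tv)}\,dt .
\end{equation}
This kernel is symmetric, vanishes at $(0,0)$, and is jointly analytic in $(\lambda,u,v)$.
If $x_1,\dots,x_N$ are the eigenvalues of $X$, the \emph{loop vertex action} is
\begin{equation}\label{Sdef}
\cS(M):=\sum_{i,j=1}^N s(x_i,x_j)
=-\Tr_\otimes\log\Big[\mathbf 1_\otimes+\lambda\sum_{k=0}^{p-1}a(X)^k\otimes a(X)^{p-1-k}\Big].
\end{equation}
The second form, which follows from \eqref{qeq}, is the one in \cite{KRS}. We use only the first.

\begin{theorem}[LVR, \cite{KRS}]\label{lvr}
For $\lambda>0$ the action $\cS$ is real and $Z(\lambda,N)=\int d\mu\;e^{\cS}$.
\end{theorem}
\begin{proof}
Under $d\mu$ the eigenvalues of $X$ have density proportional to
$\prod_{i<j}(x_i-x_j)^2\prod_ie^{-Nx_i}$ on $[0,\infty)^N$ \cite[Chapter 3]{Fo}.
On $[0,\infty)$ the function $a$ equals the inverse of the increasing bijection $x\mapsto x+\lambda x^p$,
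since both are analytic and they agree near $0$. Substitute $x_i=a(y_i)$ in \eqref{ZF}. The weight
$e^{-N(x_i+\lambda x_i^p)}$ becomes $e^{-Ny_i}$. The Vandermonde factor and the differentials produce the
extra factor $\prod_{i<j}q(y_i,y_j)^2\prod_ia'(y_i)=\prod_{i,j}q(y_i,y_j)$, in which every term is positive.
\end{proof}

\subsection{A Bound through Univalence}

Koebe's one-quarter theorem \cite[Theorem 2.3]{Du} states that if $f$ is analytic and injective on the open
disk of center $u$ and radius $\delta$, then the image of that disk contains the open disk of center $f(u)$
and radius $\delta|f'(u)|/4$. We write $\partial_1$ for the derivative in the first argument.

\begin{lemma}\label{koebe}
For $|\im z|\le R$ and every $v\in\Omega$,
\begin{equation}\label{kbound}
|(\partial_1s)(z^2,v)|\le\frac5{R\,\max(R,|z|)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $u=z^2$. A point outside $\Omega$ has the form $\zeta^2$ with $|\im\zeta|\ge2R$, and its distance to $u$
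is $|z-\zeta|\,|z+\zeta|$. Both factors are at least $R$, and the larger is at least $|z|$. So for
$0<\delta<R\max(R,|z|)$ the closed disk of center $u$ and radius $\delta$ lies in $\Omega$.

If $v\in\Omega$ and $|v-u|\ge\delta$, then by injectivity $a(v)$ is not in the image of the open disk.
Koebe's theorem gives $|a(v)-a(u)|\ge\delta|a'(u)|/4$, whence
\[
|\partial_1s(u,v)|=\Big|\frac{a'(u)}{a(u)-a(v)}-\frac1{u-v}\Big|\le\frac4\delta+\frac1\delta .
\]
Since $\partial_1s(u,v)$ is analytic in $v\in\Omega$, the maximum principle extends this bound to
$|v-u|<\delta$. Now let $\delta$ increase to $R\max(R,|z|)$.
\end{proof}

\section{The Loop Vertex Expansion}

Let $\gT_n$ be the set of trees on the vertices $1,\dots,n$ with an orientation chosen on each edge.
Given $\cT\in\gT_n$ and one parameter $w_e\in[0,1]$ per edge, let $C_{ij}$ be the smallest $w_e$ on the path
joining $i$ to $j$, and let $C_{ii}=1$. The matrix $C$ is positive semidefinite \cite{BK,AR}. Let
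$d\mu_{\cT,w}$ be the centered complex Gaussian probability measure on replicas $M_1,\dots,M_n$ with covariance
\[
\int d\mu_{\cT,w}\;(M_i^\dagger)_{lk}\,(M_j)_{k'l'}=\frac1N\,C_{ij}\,\delta_{kk'}\delta_{ll'} .
\]
Each replica has law $d\mu$. To an oriented edge and to a tree we attach the operators
\begin{equation}\label{edge}
\Delta_{ij}:=\frac1N\sum_{k,l=1}^N\frac{\partial}{\partial(M_i^\dagger)_{lk}}\,\frac{\partial}{\partial(M_j)_{kl}},
\qquad\Delta_\cT:=\prod_{(i,j)\in\cT}\Delta_{ij}.
\end{equation}
Let $f$ be smooth, and of polynomial growth together with its derivatives. The connected form of the forest
formula \cite{BK,AR} (see also \cite{AA}) states that the $n$-th cumulant of $f$ under $d\mu$
is\footnote{It is enough to know this for polynomials $f$. By H\"older's inequality both sides are continuous
on the Sobolev space $W^{n-1,n}(d\mu)$, in which polynomials are dense.}
\begin{equation}\label{bkar}
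\kappa_n(f)=\sum_{\cT\in\gT_n}\int_{[0,1]^{n-1}}dw\int d\mu_{\cT,w}\;\Delta_\cT\prod_{i=1}^nf(M_i).
\end{equation}
The LVE is the cumulant expansion of $N^{-2}\log\int d\mu\,e^{\cS}$ written in this way, namely
\begin{equation}\label{lve}
\sum_{n=1}^\infty\frac1{n!}\sum_{\cT\in\gT_n}A_\cT,\qquad
A_\cT:=\frac1{N^2}\int_{[0,1]^{n-1}}dw\int d\mu_{\cT,w}\;\Delta_\cT\prod_{i=1}^n\cS(M_i).
\end{equation}
These are the amplitudes of \cite{KRS}, where each factor $\cS(M_i)$ is further written as a contour integral.

\begin{theorem}\label{main}
For every $N\ge1$ the expansion \eqref{lve} converges absolutely and uniformly in the domain
$\cC_p:=\{\lambda\ne0:\ |\arg\lambda|<\pi,\ R(\lambda)>30\}$, where
\begin{equation}\label{mainbound}
\sum_{n=1}^\infty\frac1{n!}\sum_{\cT\in\gT_n}|A_\cT|\le\frac{810}{R(\lambda)^2}<1 .
\end{equation}
Its sum is analytic in $\cC_p$ and equals $F(\lambda,N)$ for positive $\lambda\in\cC_p$. In particular, for
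any $0<\epsilon<\pi$, all this holds in the pacman domain $P(\epsilon,\eta)$ with the $N$-independent radius
\begin{equation}\label{eta}
\eta=c_p\Big(\frac1{60}\sin\frac{\epsilon}{2p-2}\Big)^{2p-2}.
\end{equation}
\end{theorem}

\subsection{Derivatives of the action}

All matrix norms below are operator norms. The first lemma passes from scalar bounds to matrix bounds.

\begin{lemma}\label{strip}
Let $g$ be analytic near the closed strip $|\im z|\le R$, with $|g|\le m$ on that strip. If $H$ is Hermitian
and $\|B\|\le R/2$, then the spectrum of $H+B$ lies in $|\im z|\le R/2$, and $\|g(H+B)\|\le2m$.
\end{lemma}
\begin{proof}
Put $\cR_z:=(z-H)^{-1}$. If $z$ is at distance more than $R/2$ from the spectrum of $H$, then
$\|B\cR_z\|<1$. Hence $z-H-B$ is invertible and
\[
(z-H-B)^{-1}-\cR_z=\cR_z\,\big[(1-B\cR_z)^{-1}B\big]\,\cR_z .
\]
This difference is $O(|z|^{-2})$ at infinity, so Cauchy's formula for $g(H+B)-g(H)$ can be taken on the two
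lines $|\im z|=R$. There the bracket has norm at most $R$. For a unit vector $\phi$, diagonalizing $H$ gives
\[
\int_{|\im z|=R}\|\cR_z\phi\|^2\,|dz|=2\int_{-\infty}^{\infty}\frac{dx}{x^2+R^2}=\frac{2\pi}R,
\]
and the same holds for $\cR_z^\dagger=\cR_{\bar z}$. For unit vectors $\psi,\phi$ the Cauchy-Schwarz
inequality then yields
\[
\big|\langle\psi,[g(H+B)-g(H)]\phi\rangle\big|
\le\frac{mR}{2\pi}\int_{|\im z|=R}\|\cR_z^\dagger\psi\|\,\|\cR_z\phi\|\,|dz|\le m .
\]
Finally $\|g(H)\|\le m$, since $H$ is Hermitian.
\end{proof}

We now complexify the action. Consider the open set of $2N\times2N$ matrices
\[
\cU:=\{H+B:\ H=H^\dagger,\ \|B\|<R/2\}.
\]
For $Y\in\cU$ with eigenvalues $y_1,\dots,y_{2N}$, counted with multiplicity, put
\begin{equation}\label{Phi}
\Phi(Y):=\frac14\sum_{\alpha,\beta}s(y_\alpha^2,y_\beta^2).
\end{equation}
The Hermitian matrix $H(M):=\left(\begin{smallmatrix}0&M\\M^\dagger&0\end{smallmatrix}\right)$ has eigenvalues
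$\pm\sqrt{x_i}$, so that $\cS(M)=\Phi(H(M))$. We write $D^kf(Y)[B_1,\dots,B_k]$ for the $k$-th derivative of
$f$ at $Y$ in the directions $B_1,\dots,B_k$.

\begin{lemma}\label{grad}
The function $\Phi$ is analytic on $\cU$. Define its gradient $G$ by
\begin{equation}\label{Gdef}
D\Phi(Y)[B]=N\Tr\,[G(Y)B].
\end{equation}
Then $\|G\|\le20/R$ on $\cU$, and for Hermitian $H$ and all $k\ge0$,
\begin{equation}\label{DkG}
\|D^kG(H)[B_1,\dots,B_k]\|\le\frac{20}R\;k!\,\Big(\frac{2e}R\Big)^k\,\|B_1\|\cdots\|B_k\| .
\end{equation}
\end{lemma}
\begin{proof}
Near any point of $\cU$ we have, on a fixed contour surrounding the spectrum inside $|\im z|<R$,
\begin{equation}\label{Phiint}
\Phi(Y)=\frac14\oint\frac{dz}{2\pi i}\oint\frac{d\zeta}{2\pi i}\;s(z^2,\zeta^2)\,
\Tr\frac1{z-Y}\,\Tr\frac1{\zeta-Y}.
\end{equation}
So $\Phi$ is analytic, and hence so is $G$. The derivative of $\Tr(z-Y)^{-1}$ in the direction $B$ is
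$\Tr[(z-Y)^{-2}B]$, and by symmetry the two traces contribute equally. Cauchy's formula for a derivative
therefore gives
\begin{equation}\label{gY}
G(Y)=g_Y(Y),\qquad g_Y(z):=\frac1{2N}\sum_{\beta}2z\,(\partial_1s)(z^2,y_\beta^2).
\end{equation}
For fixed $Y$, the scalar function $g_Y$ is analytic for $|\im z|<2R$. It is an average of $2N$ terms, each
bounded by $10/R$ on $|\im z|\le R$ by Lemma \ref{koebe}. Lemma \ref{strip} gives $\|G(Y)\|\le20/R$.

Now let $k\ge1$ and let $B_1,\dots,B_k$ have norm one. Then $G(H+t_1B_1+\dots+t_kB_k)$ is analytic and bounded
by $20/R$ on the polydisk $|t_l|<R/(2k)$. By Cauchy's inequality its derivative
$\partial_{t_1}\cdots\partial_{t_k}$ at the origin has norm at most $(20/R)(2k/R)^k$. Since $k^k\le e^kk!$,
this proves \eqref{DkG}.
\end{proof}

\section{LVE amplitude bound}

\subsection{Tree Integrand Bound}

\begin{lemma}\label{tree}
Let $n\ge2$ and let $\cT\in\gT_n$ have degrees $r_1,\dots,r_n$. For all $M_1,\dots,M_n$,
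\begin{equation}\label{treebound}
\frac1{N^2}\Big|\Delta_\cT\prod_{i=1}^n\cS(M_i)\Big|
\le\Big(\frac{20}R\Big)^n\Big(\frac{2e}R\Big)^{n-2}\prod_{i=1}^n(r_i-1)!\,.
\end{equation}
The same bound holds for $|A_\cT|$.
\end{lemma}
\begin{proof}
The entries of $M$ and $M^\dagger$ fill the upper right and lower left blocks of $H(M)$. Since $\Phi$ is
analytic, we may let $\Delta_\cT$ act on $\prod_i\Phi(Y_i)$ through
\[
\Delta_{ij}=\frac1N\sum_{k,l=1}^N\frac{\partial}{\partial(Y_i)_{N+l,k}}\,\frac{\partial}{\partial(Y_j)_{k,N+l}},
\]
and set $Y_i=H(M_i)$ at the end. By \eqref{Gdef},
$N^{-1}\partial\Phi/\partial Y_{\beta\alpha}=G_{\alpha\beta}$. Hence, for an analytic function $f$ and for
matrices $B_1,\dots,B_k$ independent of $Y_i$ and $Y_j$,
\begin{equation}\label{prune}
\Delta_{ij}\Big\{f(Y_i)\;D^k\Phi(Y_j)[B_1,\dots,B_k]\Big\}
=Df(Y_i)\Big[Q\big(D^kG(Y_j)[B_1,\dots,B_k]\big)\Big],
\end{equation}
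where $Q$ keeps the lower left block of a matrix and erases the other three. For $\Delta_{ji}$ the same
identity holds with $Q$ keeping the upper right block. In both cases $Q(B)$ has norm at most $\|B\|$ and rank
at most $N$.

Root $\cT$ at a vertex $o$ of degree one, and call its neighbor $o'$. Each vertex $j\ne o$ has $k=r_j-1$
children $j_1,\dots,j_k$. Starting from the vertices without children, define
\begin{equation}\label{Bj}
E_j:=Q_j\big(D^kG(Y_j)[E_{j_1},\dots,E_{j_k}]\big),
\end{equation}
where $Q_j$ is the projection given by the orientation of the edge between $j$ and its parent.
The matrix $E_j$ depends only on the variables of $j$ and of its descendants.

The edge operators commute, so we may apply them in order of decreasing distance from the root.
By \eqref{prune} and induction, once all the edges below $j$ have acted, the factors $\Phi$ of $j$ and of its
descendants have merged into the single factor $D^k\Phi(Y_j)[E_{j_1},\dots,E_{j_k}]$. At the root this reads
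\[
\Delta_\cT\prod_{i=1}^n\Phi(Y_i)=D\Phi(Y_o)[E_{o'}]=N\Tr\,[G(Y_o)E_{o'}].
\]
As $E_{o'}$ has rank at most $N$, the modulus is at most $N^2\|G(Y_o)\|\,\|E_{o'}\|$.
Set $Y_i=H(M_i)$ and apply \eqref{DkG} to \eqref{Bj} recursively. Each vertex $i$, the root included,
contributes $(20/R)\,(r_i-1)!\,(2e/R)^{r_i-1}$. Since $\sum_i(r_i-1)=n-2$, we obtain \eqref{treebound}.
The bound passes to $A_\cT$ because the measures in \eqref{lve} are probability measures.
\end{proof}

\subsection{The one-vertex tree}

By Lemma \ref{koebe} and symmetry, both partial derivatives of $s$ are bounded by $5/R^2$ on $[0,\infty)^2$.
Since $s(0,0)=0$, we get $|s(x,y)|\le5(x+y)/R^2$ there, and so
\begin{equation}\label{Sbound}
|\cS(M)|\le\frac{10N}{R^2}\Tr X .
\end{equation}
As $\int d\mu\,\Tr X=N$, the tree with $n=1$ satisfies $|A_\cT|\le10/R^2$.

\subsection{Sum over Trees}

\begin{proof}[Proof of Theorem \ref{main}]
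Let $n\ge2$. By Cayley's formula, $(n-2)!/\prod_i(r_i-1)!$ labeled trees have degrees $r_1,\dots,r_n$.
There are $\binom{2n-3}{n-1}\le4^{n-2}$ degree sequences, and each tree has $2^{n-1}$ orientations.
Lemma \ref{tree} therefore gives
\begin{equation}\label{ordern}
\frac1{n!}\sum_{\cT\in\gT_n}|A_\cT|\le\frac{800}{R^2}\;\frac1{n(n-1)}\Big(\frac{320\,e}{R^2}\Big)^{n-2}.
\end{equation}
In $\cC_p$ we have $R^2>900>320\,e$. Since $\sum_{n\ge2}\frac1{n(n-1)}=1$, the series converges uniformly,
and adding the one-vertex tree gives \eqref{mainbound}.

By \eqref{sdef} and \eqref{Phiint}, $\Phi$ is jointly analytic in $(\lambda,Y)$, so the integrand of each
$A_\cT$ is analytic in $\lambda$. It is dominated, uniformly in $\cC_p$, through \eqref{treebound} or
\eqref{Sbound}. Hence each $A_\cT$ is analytic in $\cC_p$, and so is the sum. Lemma \ref{ident} below
identifies the sum with $F$. Finally, \eqref{Rdef} and \eqref{eta} give $R>30$ on $P(\epsilon,\eta)$.
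\end{proof}

\section{Discussion and Conclusion}

For $p=2$ the domain $\cC_p$ is the cardioid $14400\,|\lambda|<\cos^2(\frac12\arg\lambda)$. It has the shape
found in \cite{GK} with an intermediate field, but is much smaller, as we have not optimized constants.
For any $p$, the right hand side of \eqref{mainbound} is $O(|\lambda|^{1/(p-1)})$ in a fixed pacman domain,
where the estimates of \cite{KRS} give the exponent $1/(4p^2)$.

The estimates used only that $a$ is analytic and injective on $\Omega$, with $a(0)=0$ and $a'(0)=1$.
Since $\Omega$ is simply connected, every polynomial $V(x)=x+O(x^2)$ with no critical value in $\Omega$ has
such an inverse. The bound \eqref{mainbound} therefore holds for the LVE built from any such potential $V$,
provided that the parameter $R$ of the parabola exceeds $30$.

\appendix

\section{Non-perturbative correctness of the expansion}\label{appA}

\begin{lemma}\label{ident}
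For $\lambda\in\cC_p$, the sum $L$ of \eqref{lve} satisfies $e^{N^2L}=\int d\mu\,e^{\cS}$. If moreover
$\lambda>0$, then $L=F(\lambda,N)$.
\end{lemma}
\begin{proof}
By Lemma \ref{grad} and \eqref{Sbound}, $\cS$ is smooth, has bounded derivatives of every positive order, and
grows at most quadratically. So \eqref{bkar} applies, and $\kappa_n(\cS)=N^2\sum_{\cT\in\gT_n}A_\cT$.
By \eqref{ordern} the series $W(t):=\sum_{n\ge1}\kappa_n(\cS)\,t^n/n!$ converges in the disk $|t|<R^2/900$,
which contains $t=1$. By \eqref{Sbound} the integral $\int d\mu\,e^{t\cS}$ is analytic in the larger disk
$|t|<R^2/10$. It equals $e^{W(t)}$ near $t=0$ by the definition of cumulants, hence also at $t=1$, where
$W(1)=N^2L$. For $\lambda>0$ the cumulants are real, so Theorem \ref{lvr} shows that $N^2L$ is the real
logarithm of $Z$.
\end{proof}

\section{Rectangular matrices}\label{appB}

The extension to $N_l\times N_r$ matrices with $N_l\le N_r$, which is stated in \cite{KRS}, holds with the
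same constants. Replace $N$ by $N_r$ in the action, in the covariances, and in the prefactors of \eqref{edge},
\eqref{Gdef} and \eqref{gY}. Normalize $F$ and $A_\cT$ by $N_lN_r$ instead of $N^2$. The eigenvalue density of
$X$ gains the factor $\prod_ix_i^{N_r-N_l}$ \cite{Fo}, so Theorem \ref{lvr} holds with
\[
\cS(M)=\sum_{i,j=1}^{N_l}s(x_i,x_j)+(N_r-N_l)\sum_{i=1}^{N_l}s(x_i,0).
\]
This is still $\Phi(H(M))$, because $H(M)$ now has $N_r-N_l$ additional zero eigenvalues.
The sum in \eqref{gY} has $N_l+N_r\le2N_r$ terms, so Lemma \ref{grad} is unchanged.
The matrices $E_j$ have rank at most $N_l$, so the root of a tree yields the factor $N_rN_l$.
Finally $|\cS|\le10N_rR^{-2}\Tr X$ and $\int d\mu\,\Tr X=N_l$. The rest of the proof is identical.

\end{document}
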